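\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adv}{\operatorname{Adv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\W}{\mathsf W}
\newcommand{\U}{\mathsf U}
\newcommand{\V}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Orthogonal invariance does not rescue the low-degree conjecture}
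\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The low-degree conjecture fails for planted distributions that are only invariant under relabeling, but Chen and Li recently proved it for orthogonally invariant random matrices. We show that it fails again for two matrices, and for symmetric tensors of every order at least three. In each case we construct an orthogonally invariant planted distribution whose low-degree advantage over the Gaussian null vanishes at degree $c\log^2n$, and which a deterministic polynomial-time test detects after a fixed amount of Gaussian noise. With enough matrices, any fixed noise level is allowed. Without symmetry, we show that the low-degree prediction fails even when the noise leaves a correlation of only $\exp(-(\log n)^{1-\varepsilon})$ per coordinate.

The proofs rest on a random puncturing of a low-rate BCH code, which has logarithmic dual distance and can be decoded from a polynomially small correlation. We write this code into invariants of logarithmic degree, which multiplies its dual distance by a second logarithm.
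\end{abstract}

\section{Introduction}

The low-degree method predicts when a planted distribution can be told apart from a null distribution in polynomial time. It asks whether some polynomial of roughly logarithmic degree has noticeably different means under the two, and it declares the problem hard if none does \cite{Hop18,KWB22}. The prediction ignores algebraic algorithms, such as decoders for error-correcting codes. The usual defense is that these algorithms need labeled coordinates and fairly clean data, so symmetry and noise should disable them. Hopkins turned this defense into a conjecture.

\begin{conjecture}[Low-degree conjecture, informal; {\cite{Hop18}}]
Suppose that the null has independent coordinates, that the planted distribution is unchanged by relabeling the $n$ indices, and that the low-degree advantage is bounded at degree $(\log n)^{1+\Omega(1)}$. Then, once a fixed amount of noise is applied, no polynomial-time test separates the two with vanishing error.
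\end{conjecture}

Holmgren and Wein \cite{HW21} showed that some symmetry is needed. Buhai, Hsieh, Jain and Kothari \cite{BHJK25} disproved the quasipolynomial-time version, and Mao \cite{Mao26} disproved the statement above. All of these constructions write a codeword into the coordinates of the data.

For Gaussian data there is a natural repair, which is to require invariance under the whole orthogonal group. No basis is then singled out, so there seems to be no place to write a codeword. Chen and Li \cite{CL26} proved that this repair works for a single symmetric matrix: vanishing advantage at degree $C\log n$ makes the noisy planted matrix close to the null in total variation. A second possible repair is to let the noise grow with $n$, far beyond the range of the decoders used so far.

In this paper we show that the first repair fails for two matrices and for tensors of every order above two. We also show that the second repair cannot replace symmetry.

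\subsection{Main results}

We consider two kinds of data. The first is an $r$-tuple of real symmetric $n\times n$ matrices. The null $Q_n$ consists of $r$ independent GOE matrices, with entries of variance $1/n$ off the diagonal and $2/n$ on it, and $O(n)$ acts by simultaneous conjugation. The second is a symmetric tensor in $\Sym^d(\R^n)$. Here $Q_n$ is the standard Gaussian for the Frobenius inner product, and $O(n)$ acts on all $d$ indices. In both cases the distinct entries are independent under $Q_n$, and orthogonal invariance implies invariance under relabeling.

For a planted distribution $P_n$ and $T>0$, let $\mathcal U_TP_n$ be the law of
\[
H=e^{-T/2}X+\sqrt{1-e^{-T}}\,W,\qquad X\sim P_n\text{ and }W\sim Q_n\text{ independent}.
\]
The low-degree advantage is
\[
\adv_{\le D}(Q_n,P_n)=\sup\bigl\{|\E_{P_n}f|:\ \deg f\le D,\ \E_{Q_n}f=0,\ \E_{Q_n}f^2=1\bigr\}.
\]
A test \emph{detects} a distribution if it accepts that distribution and rejects the null, each with probability $1-o(1)$.

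\begin{theorem}[Two matrices suffice]\label{thm:matrices}
Fix $r\ge2$ and let $T_0=(\log r)/1000$. There are $c>0$ and orthogonally invariant distributions $P_n$ on $r$-tuples of symmetric matrices such that, for large $n$,
\begin{equation}\label{eq:main}
\adv_{\le c\log^2n}(Q_n,P_n)\le n^{-c\log n},
\end{equation}
while a deterministic polynomial-time test detects $\mathcal U_TP_n$ for every fixed $T\in(0,T_0]$. The test depends only on traces of products of $O(\log n)$ of the observed matrices.
\end{theorem}

The same happens for a single tensor, which is the setting of Hopkins' conjecture.

\begin{theorem}[Tensors]\label{thm:tensors}
Fix $d\ge3$ and let $T_0=10^{-4}$. There are $c>0$ and orthogonally invariant distributions $P_n$ on $\Sym^d(\R^n)$ that satisfy \eqref{eq:main} for large $n$, while a deterministic polynomial-time test detects $\mathcal U_TP_n$ for every fixed $T\in(0,T_0]$.
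\end{theorem}

Both proofs depend on a coding result that has its own meaning. A law on $\{\pm1\}^n$ is \emph{$D$-wise uniform} if any $D$ coordinates are independent and unbiased, so that its advantage at degree $D$ is zero. Noise with correlation $\rho$ multiplies the coordinates by independent signs of mean $\rho$.

\begin{theorem}[Heavy noise]\label{thm:noise}
There is $c>0$ such that, for every $\rho=\rho_n\in[n^{-c},1/2]$ and large $n$, there is a $D$-wise uniform law on $\{\pm1\}^n$ with
\[
D\ge\frac{c\log^2n}{\log(1/\rho)}
\]
that a deterministic polynomial-time test, given $\rho$, detects against the uniform law after noise with correlation $\rho$. The same holds for $D$-wise independent standard Gaussians and Gaussian noise with $e^{-T/2}=\rho$.
\end{theorem}

Thus degree $(\log n)^{1+\varepsilon}$ is beaten, up to a constant, at correlation $\exp(-(\log n)^{1-\varepsilon})$. For every constant $K\ge1$, degree $K\log n$ is beaten at the polynomially small correlation $n^{-c/K}$.

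\begin{remark}[What is not proved]
We reach degree $c\log^2n$, which lies inside the conjecture's range. The examples in \cite{Mao26,CL26} have less symmetry but reach every fixed power of $\log n$. Our limit comes from Lemma~\ref{lem:dual}, and we do not know whether it can be removed. We also do not know whether Theorem~\ref{thm:tensors} holds at every noise level. The law in Theorem~\ref{thm:noise} is not permutation invariant, and on bits it cannot be \cite{HKK26}. No numerical constant has been optimized.
\end{remark}

\subsection{Consequences}

Together with \cite{CL26}, our results determine when orthogonal invariance is enough in these two families.

\begin{corollary}
Consider the following assertion: for every fixed $T,\varepsilon>0$, if $P_n$ is orthogonally invariant and $\adv_{\le(\log n)^{1+\varepsilon}}(Q_n,P_n)=o(1)$, then no polynomial-time test detects $\mathcal U_TP_n$. For $r$-tuples of matrices it holds exactly when $r=1$. For symmetric tensors of order $d\ge2$ it holds exactly when $d=2$.
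\end{corollary}

\begin{proof}
For one matrix, \cite[Corollary~1.5]{CL26} gives $d_{\mathrm{TV}}(\mathcal U_TP_n,Q_n)=o(1)$ whenever the advantage vanishes at degree $C_T\log n$. In the other cases, apply Theorems~\ref{thm:matrices} and~\ref{thm:tensors} with any $\varepsilon<1$.
\end{proof}

\subsection{Related work}

\paragraph{Implications of low-degree bounds.}
Hsieh, Kane, Kothari, Li, Mohanty and Tiegel \cite{HKK26} proved that low-degree hardness rules out all tests on noisy permutation-invariant Boolean vectors, and they raised the problem of ruling out spectral methods. Chen and Li \cite{CL26} ruled out every test based on the eigenvalues of one noisy matrix, and they gave relabeling-invariant examples that are detected by eigenvectors. Our test uses no eigenvectors. Each of its statistics is the sum of the eigenvalues of a polynomial in the observed matrices. Kunisky, Moore and Wein \cite{KMW24} developed the low-degree method for orthogonally invariant tensors, using tensor networks as invariants.

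\paragraph{Counterexamples.}
The idea of setting list decoding against low-degree polynomials is due to \cite{HW21}. Reed--Muller codes on sparse sets of points are used in \cite{BLRS26,Mao26}, and our puncturing is in that spirit. Rotationally invariant counterexamples appear in \cite{BHJK25,JV26}, but their nulls are not Gaussian. As far as we know, earlier counterexamples with binary or Gaussian coordinates work at constant correlation. That is not enough here, because the invariants we use have polynomially small correlation with their noisy versions.

\paragraph{Codes and random matrices.}
BCH codes are classical \cite{MS77}. It is known that the Guruswami--Sudan algorithm, with soft weights, decodes binary subcodes of Reed--Solomon codes up to the binary Johnson radius \cite{GS99,KV03,ABC11}. What we add is a bound on the dual distance after puncturing. Lemma~\ref{lem:rank} resembles Ward's bound for divisible codes \cite{War92}, but it has a weaker hypothesis and a different proof. Writing bits into the signs of Gaussians is due to Klivans and Kothari \cite{KK14}, and was used for counterexamples in \cite{Mao26,CL26}. The products of Chebyshev polynomials in Section~\ref{sec:matrices} are the Wick products of free probability; compare \cite{KMS07}.

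\subsection{Organization and notation}

Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} lists the standard tools. Section~\ref{sec:code} constructs the code and proves Theorem~\ref{thm:noise}. Section~\ref{sec:plant} explains how to plant the code in Gaussian space. Sections~\ref{sec:matrices} and~\ref{sec:tensors} prove Theorems~\ref{thm:matrices} and~\ref{thm:tensors}.

\paragraph{Notation.}
The constants $C,c$ may vary between occurrences. ``With high probability'' means with probability $1-o(1)$. We write $\tr=n^{-1}\Tr$. Tests read real entries to $O(\log n)$ bits. This suffices because our statistics are $n^{O(1)}$-Lipschitz on events of high probability, and Proposition~\ref{prop:code} tolerates small errors.

\section{Proof overview}\label{sec:overview}

\subsection{Invariants as coordinates}

An orthogonally invariant problem has no labeled entries, but it has labeled invariants. For $r$ matrices these are the traces of words. There are about $r^m/m$ words of length $m$ up to rotation and reversal, and their suitably centered traces behave like independent Gaussians. Noise leaves each trace with correlation $e^{-mT/2}$. For $r\ge2$ and $m\asymp\log n$ we therefore have $q=n^{\Theta(1)}$ labeled coordinates, each observed with correlation $q^{-T/(2\log r)}$, up to lower-order factors. For $r=1$ there is one word of each length, and the construction has nothing to work with.

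\subsection{A code for polynomially small correlation}

We need a binary code that is locally uniform and can be decoded from such a weak signal. Take the field with $q=2^{100\ell}$ elements, and the traces of monomials whose exponents have binary digits more than $\ell$ apart. These binary functions are polynomials of degree at most $\frac q2(1+2^{-\ell})$. Soft decoding of Reed--Solomon codes then works down to correlation about $2^{-\ell/2}$.

This code has parity checks of constant weight, but it has few of them. On any $\ell$ points it contains every Boolean polynomial of degree $50$. We show that a set on which all such polynomials sum to zero has very small affine dimension for its size. Keeping a random $2^{-\ell/10}$ fraction of the positions therefore destroys every check of weight at most $\ell$, and enough signal is left for the decoder.

\subsection{From dual distance $\log n$ to degree $\log^2n$}

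To plant the code, we write a Gaussian sample as a combination of two independent samples $Y$ and $G$. We then set the signs of the components of $G$ along the gradients of the invariants at $Y$. A polynomial can notice this only through more than $\ell$ of the gradients at once. Each gradient is a function of $Y$ of degree about $m$, and we measure this by how fast it decorrelates when $Y$ is perturbed. It follows that degree of order $m\ell\asymp\log^2n$ is needed.

For tensors, we first read off two noise-stable tensors of order $d-2$. Contracting the data against them gives two matrices that are close to independent GOE matrices, and the same construction applies to this pair.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian estimates}

Standard Gaussian vectors $Y,Y'$ are \emph{$\theta$-correlated} if they are jointly Gaussian with cross-covariance $\theta I$. Let $\Phi$ be square integrable with values in a Euclidean space, and let $\Phi_j$ be its Hermite component of degree $j$. Then $\E\ip{\Phi(Y),\Phi(Y')}=\sum_j\theta^j\|\Phi_j\|_{L^2}^2$. Hence, for $\theta\in(0,1]$,
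\begin{equation}\label{eq:proj}
\sum_{j\le D}\|\Phi_j\|_{L^2}^2\le\theta^{-D}\,\E\ip{\Phi(Y),\Phi(Y')}.
\end{equation}
For a polynomial $F$ and $p\ge2$, the Maurey--Pisier inequality \cite{Pis86} gives
\begin{equation}\label{eq:pisier}
\|F(Y)-\E F(Y)\|_{L^p}\le C\sqrt p\,\bigl\|\,|\nabla F(Y)|\,\bigr\|_{L^p}.
\end{equation}
The operator norm of a GOE matrix has $L^p$ norm at most $C$ for $p\le n$. Finally, positive semidefinite matrices satisfy the Powers--St{\o}rmer inequality \cite{PS70}
\begin{equation}\label{eq:ps}
\|\Sigma^{1/2}-\Sigma_0^{1/2}\|_F^2\le\|\Sigma-\Sigma_0\|_1,
\end{equation}
where $\|\cdot\|_1$ is the trace norm.

\subsection{List decoding with multiplicities}

\begin{theorem}[\cite{GS99,KV03}]\label{thm:gs}
Let $\F$ be a finite field, let $k\ge1$, and let $\mu_{x,z}$ be nonnegative integers indexed by $\F^2$. In deterministic time polynomial in $|\F|$, $k$ and $\sum\mu_{x,z}$, one can list all $g\in\F[x]$ of degree at most $k$ with
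\[
\sum_x\mu_{x,g(x)}>\Bigl(k\sum_{x,z}\mu_{x,z}(\mu_{x,z}+1)\Bigr)^{1/2}.
\]
\end{theorem}

\section{A locally uniform code for weak signals}\label{sec:code}

In this section we prove the following proposition and deduce Theorem~\ref{thm:noise}. Throughout, $\ell\to\infty$ and $q=2^{100\ell}$.

\begin{proposition}\label{prop:code}
There are an $\ell$-wise uniform random vector $\xi\in\{\pm1\}^q$ and a deterministic test on $\R^q$, running in time $q^{O(1)}$, with the following properties. In both parts, $e$ is any random vector with $\|e\|_\infty\le1/q$ with high probability.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\|\ip{s,y^0}\|_{L^p}\le C\sqrt p$ for $p=\ell^{51}$ and every unit vector $s$. Then the test rejects $y^0+e$ with high probability.
\item Suppose that $(y^0,b)$ is independent of $\xi$, that $\E\|y^0\|^2\le Cq$, and that the $b_a$ are independent with $\E b_a\ge2^{-\ell/5}$ and $\E b_a^2\le1$. Then the test accepts $(y^0_a+\xi_ab_a+e_a)_{a\le q}$ with high probability.
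\end{enumerate}
\end{proposition}

\subsection{The code and its decoder}

Index the coordinates by $\F=\F_q$. For $0\le j<50$, let $J_j=\{2j\ell,\dots,2j\ell+\ell-1\}$. Let $\mathcal X$ be the set of integers whose binary expansion has at most one $1$ in each window $J_j$ and no $1$ elsewhere. The code $\mathcal C$ consists of the functions
\[
c(x)=\Tr_{\F/\F_2}\Bigl(\sum_{h\in\mathcal X}\alpha_hx^h\Bigr),\qquad\alpha_h\in\F.
\]
It is $\F_2$-linear, it contains all affine functions, and $|\mathcal C|\le q^{(\ell+1)^{50}}$. Write $\chi_c=(-1)^c$.

Squaring rotates the $100\ell$ binary digits of an exponent. Any two $1$'s of $h\in\mathcal X$ are at cyclic distance at least $\ell+1$, so every rotation of $h$ is at most $(q/2)/(1-2^{-\ell-1})$. Each codeword is therefore given by a polynomial over $\F$ of degree at most
\[
k=\tfrac q2\bigl(1+2^{-\ell}\bigr).
\]
Let $\vartheta=2^{-\ell/3}$. The test \emph{accepts} $y$ if $\|y\|^2\le\ell q$ and $\ip{\chi_c,y}\ge\vartheta q$ for some $c\in\mathcal C$.

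\begin{lemma}\label{lem:decode}
For large $\ell$, the test can be carried out in deterministic time $q^{O(1)}$.
\end{lemma}

\begin{proof}
Assume $\|y\|^2\le\ell q$, and put $K=2^\ell$, $\lambda=\vartheta/\ell$ and $\eta=\vartheta^2/\ell$. For $z\in\{0,1\}$ let
\[
\mu_{x,z}=\max\bigl\{0,\lceil K(1+(-1)^z\lambda y_x)\rceil\bigr\},
\]
and let all other multiplicities be zero. If $\ip{\chi_c,y}\ge\vartheta q$, then $\sum_x\mu_{x,c(x)}\ge Kq(1+\eta)$. On the other hand, $\mu_{x,z}+1\le K|1+(-1)^z\lambda y_x|+2$, and
\[
\sum_{x\in\F}\sum_{z\in\{0,1\}}\bigl(1+(-1)^z\lambda y_x\bigr)^2=2q+2\lambda^2\|y\|^2\le2q(1+\eta).
\]
So the threshold in Theorem~\ref{thm:gs} is at most
\[
Kq\sqrt{1+2^{-\ell}}\Bigl(\sqrt{1+\eta}+\frac2K\Bigr)\le Kq\bigl(1+\eta/2+O(2^{-\ell})\bigr).
\]
Since $\eta=2^{-2\ell/3}/\ell\gg2^{-\ell}$, every such $c$ appears in the list. For each listed polynomial we check membership in $\mathcal C$ by linear algebra, and then compute its correlation with $y$.
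\end{proof}

\subsection{Short parity checks are rare}

A subset $E$ of an $\F_2$-vector space is \emph{$u$-balanced} if $\sum_{x\in E}f(x)=0$ for every $\F_2$-valued polynomial $f$ of degree at most $u$. Let $\rk E$ be the largest size of an affinely independent subset of $E$.

\begin{lemma}\label{lem:rank}
If $u\ge1$ and $E$ is $u$-balanced, then $\rk E\le(16/19)^{u-1}|E|$.
\end{lemma}

\begin{proof}
We use induction on $u$, the case $u=1$ being trivial. Let $u\ge2$ and $E\ne\emptyset$. Choose an affine basis $I\subseteq E$, and affine functions $f_i$ with $f_i(j)=\one_{i=j}$ for $i,j\in I$.

The set $E\setminus I$ has the same affine span as $E$. Otherwise some affine $f$ would vanish on $E\setminus I$ and equal $1$ at some $i\in I$, and then $\sum_Eff_i=1$. So there is a second affine basis $I'\subseteq E\setminus I$. Each point of $I'$ is the sum of an odd number of points of $I$, and this number is at least three.

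Let $f=\sum_i\alpha_if_i$, where the $\alpha_i$ are independent bits that equal $1$ with probability $1/4$. Then $f$ is $0$ at a given point of $I$ with probability $3/4$. It is $1$ at a given point of $I'$ with probability at least $(1-2^{-3})/2=7/16$. Writing $E_z=\{x\in E:f(x)=z\}$, we obtain for some choice of $f$
\[
\rk E_0+\rk E_1\ge|I\cap E_0|+|I'\cap E_1|\ge\tfrac{19}{16}\rk E.
\]
The indicators of $E_0$ and $E_1$ in $E$ are affine, so both sets are $(u-1)$-balanced. The induction hypothesis bounds the left side by $(16/19)^{u-2}|E|$.
\end{proof}

A \emph{parity check} is a set $E\subseteq\F$ with $\sum_{x\in E}c(x)=0$ for all $c\in\mathcal C$.

\begin{lemma}\label{lem:dual}
For $1\le w\le\ell$, there are at most $2^{\ell w/20}$ parity checks of size $w$.
\end{lemma}

\begin{proof}
Let $E$ be such a check. The trace form is nondegenerate, so $\sum_{x\in E}x^h=0$ for every $h\in\mathcal X$. Let $L$ be the $\F_2$-span of $E$, and let $t=\dim L\le\ell$.

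Any $t$ consecutive maps $x\mapsto x^{2^s}$ are linearly independent over $\F$ as functions on $L$. Indeed, a nontrivial combination of them is a power of a nonzero polynomial of degree at most $2^{t-1}$, which cannot have $2^t$ roots. Hence, for each $j$, the maps with $s\in J_j$ span all $\F_2$-linear maps $L\to\F$. A product of at most $50$ linear forms on $L$ is thus a combination of the monomials $x^h$ with $h\in\mathcal X$; we use a different window for each factor.

So $E$ is $50$-balanced, and Lemma~\ref{lem:rank} gives $\rk E\le(16/19)^{49}w\le w/4000$. We can specify $E$ by choosing $\lfloor w/4000\rfloor$ points of $\F$, and then $w$ points in their affine span. The number of choices is at most $q^{w/4000}2^{w^2/4000}\le2^{\ell w/20}$.
\end{proof}

\subsection{Puncturing and detection}

\begin{proof}[Proof of Proposition~\ref{prop:code}]
Put each point of $\F$ in a set $\Omega$ independently with probability $\delta=2^{-\ell/10}$. By Lemma~\ref{lem:dual}, the expected number of nonempty parity checks of size at most $\ell$ inside $\Omega$ is at most $\sum_{w\ge1}2^{-\ell w/20}=o(1)$. So with high probability $\Omega$ contains none, and $|\Omega|\ge\delta q/2$. Fix such a set.

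Let $c$ be uniform in $\mathcal C$. Put $\xi_a=\chi_c(a)$ for $a\in\Omega$, and let the other $\xi_a$ be independent uniform signs. A product of coordinates has nonzero mean only if its index set is a parity check inside $\Omega$. Hence $\xi$ is $\ell$-wise uniform. The test does not need to know $\Omega$.

The error $e$ changes each correlation by at most $1$. In (a), Markov's inequality and a union bound show that the acceptance probability is at most
\[
o(1)+q^{(\ell+1)^{50}}\Bigl(\frac{2C\sqrt p}{\vartheta\sqrt q}\Bigr)^p=o(1).
\]
In (b), let $y$ be the input. Markov's inequality gives $\|y\|^2\le\ell q$ with high probability. For the planted codeword,
\[
\ip{\chi_c,y}=\ip{\chi_c,y^0}+\sum_{a\notin\Omega}\chi_c(a)\xi_ab_a+\sum_{a\in\Omega}b_a+O(1).
\]
The coordinates of $\chi_c$ are pairwise independent and unbiased, so the first term has second moment $O(q)$. The same is true of the second term. The third term has variance at most $q$ and mean at least $2^{-3\ell/10}q/2$. This mean is much larger than both $\vartheta q$ and $\sqrt q$, so the test accepts with high probability.
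\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Let $\ell=\lfloor(\log_2n)/200\rfloor$ and $m=\lfloor\ell/(5\log_2(1/\rho))\rfloor$. If $c$ is small, then $1\le m\le\ell$ and $mq\le n$. Reserve $q$ disjoint blocks of $m$ coordinates. Choose block $a$ uniformly subject to having product $\xi_a$, and choose the remaining coordinates uniformly.

A product of coordinates has mean zero unless it involves only complete blocks. So this law is $m\ell$-wise uniform, and $m\ell\ge c\log^2n/\log(1/\rho)$. After noise, the product over block $a$ is $\xi_ab_a$, where the $b_a$ are independent signs of mean $\rho^m\ge2^{-\ell/5}$. Under the null the block products are independent uniform signs. Apply Proposition~\ref{prop:code} to the block products.

For Gaussian data, multiply the coordinates by absolute values of independent Gaussians, and give the test the signs of the noisy vector. This is the Boolean problem with correlation $\frac2\pi\arcsin\rho\in[\rho/2,\rho]$.
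\end{proof}

\section{Planting the code along invariants}\label{sec:plant}

Let $\V$ be one of our data spaces, with the inner product for which $Q_n$ is standard Gaussian. From now on $\ell=\lfloor c_0\log n\rfloor$ and $q=2^{100\ell}$, where $c_0>0$ is a small constant.

For a random variable $\Xi$, we write $\Xi\prec\varepsilon$ or $\Xi=O_\prec(\varepsilon)$ if $\|\Xi\|_{L^p}\le q^C\varepsilon$ for all $p\le\ell^K$, for every fixed $K$ and large $n$. The bound is uniform over all indices involved, and $C$ depends on neither $K$ nor the small constant $c_0$. This relation is preserved under products and under sums of $q^{O(1)}$ terms. Only finitely many exponents $C$ arise, and we choose $c_0$ so small that $q^{C+10}\le n^{1/4}$ for all of them.

In the next two sections we construct, for $a\le q$, functions $Z_a:\V\to\R$, measurable maps $V_a:\V\to\V$ and integers $k_a$. The $Z_a$ are orthogonally invariant and computable in polynomial time, and the following properties hold.
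\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For each fixed $\theta\in(0,1]$ and $\theta$-correlated $Y,Y'$,
\[
\ip{V_a(Y),V_b(Y')}=\theta^{k_a}\one_{a=b}+O_\prec(n^{-1/4}).
\]
\item\label{P2} For every unit vector $s$ and $2\le p\le\ell^{51}$, we have $\|\sum_as_aZ_a(Y)\|_{L^p}\le C\sqrt p$.
\end{enumerate}
A third property is stated below.

\subsection{The planted distribution}

Let $v_1(y),\dots,v_q(y)$ be the orthonormal frame given by a polar decomposition of the matrix with columns $V_a(y)$, chosen measurably. If $\sigma_i$ are the singular values of this matrix, then
\[
\sum_a\|v_a-V_a\|^2=\sum_i(1-\sigma_i)^2\le\sum_i(1-\sigma_i^2)^2=\sum_{a,b}\bigl(\ip{V_a,V_b}-\one_{a=b}\bigr)^2.
\]
Property \ref{P1} with $\theta=1$ gives $\|v_a(Y)-V_a(Y)\|\prec n^{-1/4}$. So we may replace either $V$ by $v$ in \ref{P1}.

Let $Y,G\sim Q_n$ and the vector $\xi$ of Proposition~\ref{prop:code} be independent. The variables $g_a=\ip{G,v_a(Y)}$ are independent standard Gaussians, and they are independent of $Y$. With $\tau=e^{-T_0/2}$, define
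\begin{equation}\label{eq:planted}
\widetilde G=G+\sum_a(\xi_a|g_a|-g_a)\,v_a(Y),\qquad X=\tau Y+\sqrt{1-\tau^2}\,\widetilde G.
\end{equation}
Let $P_n$ be the law of $X$ after an independent Haar rotation. Averaging a polynomial over rotations preserves its null mean and does not increase its degree or null variance. Also, rotations commute with the noise in law and leave the $Z_a$ unchanged. It therefore suffices to analyze $X$ itself.

\subsection{The low-degree advantage}

\begin{lemma}\label{lem:adv}
Assume \ref{P1}, and suppose that a fixed $\theta\in(0,1)$ satisfies $\theta^{k_a}\le q^{-5}$ for all $a$. Let $D=\lfloor\ell\log q/\log(1/\theta)\rfloor$. Then $\adv_{\le D}(Q_n,P_n)\le q^{-\ell/2}$ for large $n$.
\end{lemma}

\begin{proof}
Let $f$ have degree at most $D$, null mean $0$ and null variance $1$. Expand in the Hermite tensors $\mathrm{He}_s(z)$:
\[
f\bigl(\tau y+\sqrt{1-\tau^2}\,z\bigr)=\sum_{s=0}^D\ip{F_s(y),\mathrm{He}_s(z)}.
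\]
Each $F_s$ is a polynomial of degree at most $D$ with values in symmetric $s$-tensors. We have $\E F_0(Y)=0$ and $\sum_ss!\,\E\|F_s(Y)\|^2=1$.

Given $Y$, the coordinates of $\widetilde G$ along the frame are $t_a=\xi_a|g_a|$. Its component orthogonal to the frame is an independent standard Gaussian. Hence
\[
\E\bigl[\mathrm{He}_s(\widetilde G)\mid Y\bigr]=\sum_{\mathbf a\in[q]^s}\beta_{\mathbf a}\Phi_{\mathbf a}(Y),\qquad
\Phi_{\mathbf a}=v_{a_1}\otimes\dots\otimes v_{a_s},\qquad
\beta_{\mathbf a}=\E\prod_a\mathrm{He}_{\alpha_a}(t_a),
\]
where $\alpha_a$ counts the occurrences of $a$ in $\mathbf a$. Any $\ell$ of the $t_a$ are independent standard Gaussians, so $\beta_{\mathbf a}=0$ for $1\le s\le\ell$. The square of a Hermite polynomial is even, so Cauchy--Schwarz gives $\beta_{\mathbf a}^2\le\prod_a\alpha_a!\le s!$ for every $s$.

Let $Y'$ be $\theta$-correlated with $Y$. Since $D=O(\ell^2)$, property \ref{P1} gives $\|\ip{v_a(Y),v_a(Y')}\|_{L^D}\le q^{-4}$. By H\"older's inequality,
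\[
\E\ip{\Phi_{\mathbf a}(Y),\Phi_{\mathbf a}(Y')}=\E\prod_{i=1}^s\ip{v_{a_i}(Y),v_{a_i}(Y')}\le q^{-4s}\qquad(s\le D).
\]
Only the Hermite components of $\Phi_{\mathbf a}$ of degree at most $D$ pair with $F_s$. So \eqref{eq:proj} gives $|\E\ip{F_s(Y),\Phi_{\mathbf a}(Y)}|\le(s!)^{-1/2}\theta^{-D/2}q^{-2s}$. Summing over $\mathbf a$ and $s$, and using $\theta^{-D}\le q^\ell$,
\[
|\E f(X)|\le\theta^{-D/2}\sum_{s>\ell}q^{-s}\le q^{-\ell/2}.\qedhere
\]
\end{proof}

\subsection{Detection after noise}

Fix $T\in(0,T_0]$, and put $\rho=e^{-T/2}$ and $\sigma=\sqrt{1-\rho^2}$. By \eqref{eq:planted}, the noisy sample is $H=H^0+\Delta$, where
\[
H^0=\rho\bigl(\tau Y+\sqrt{1-\tau^2}\,G\bigr)+\sigma W,\qquad
\Delta=\rho\sqrt{1-\tau^2}\sum_a(\xi_a|g_a|-g_a)\,v_a(Y).
\]
Here $H^0$ has law $Q_n$ and is $\rho\tau$-correlated with $Y$, and $\|\Delta\|\prec1$. The third property says that the invariants respond linearly to $\Delta$.
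\begin{enumerate}[label=(P\arabic*),start=3]
\item\label{P3} There is a random element $H^*$, whose law is within $o(1)$ of that of $H$ in total variation, such that with high probability
\[
\max_a\bigl|Z_a(H^*)-Z_a(H^0)-\ip{V_a(H^0),\Delta}\bigr|\le q^{-2}.
\]
\end{enumerate}

\begin{lemma}\label{lem:detect}
Assume \ref{P1}--\ref{P3}, and suppose that $e^{-T_0k_a}\ge2^{-\ell/6}$ for all $a$. Then the test of Proposition~\ref{prop:code}, applied to $(Z_a(H))_{a\le q}$, detects $\mathcal U_TP_n$.
\end{lemma}

\begin{proof}
Under the null, use \ref{P2} and Proposition~\ref{prop:code}(a). Under the planted law, put $\gamma_a=\rho\sqrt{1-\tau^2}\,(\rho\tau)^{k_a}\le1$. By \ref{P1} and \ref{P3}, with high probability and for all $a$,
\[
Z_a(H^*)=\bigl(Z_a(H^0)-\gamma_ag_a\bigr)+\xi_a\gamma_a|g_a|+O(q^{-2}).
\]
The pair $(H^0,g)$ is independent of $\xi$, and the term in parentheses has bounded second moment by \ref{P2}. Since $\rho\tau\ge e^{-T_0}$, we have $\E\gamma_a|g_a|\ge c\,2^{-\ell/6}\ge2^{-\ell/5}$ for large $n$. So Proposition~\ref{prop:code}(b) applies.
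\end{proof}

\section{Traces of words in several matrices}\label{sec:matrices}

In this section we prove Theorem~\ref{thm:matrices}. The inner product on $r$-tuples is $\ip{B,B'}=\frac n2\sum_i\Tr B_iB_i'$.

\subsection{Wick products}

Define the Chebyshev polynomials by $\sum_j\U_j(x)\zeta^j=(1-\zeta x+\zeta^2)^{-1}$. Split a word $w$ over $[r]$ into its maximal runs, $w=i_1^{j_1}\cdots i_t^{j_t}$, and put
\[
\W_w(B)=\U_{j_1}(B_{i_1})\cdots\U_{j_t}(B_{i_t}).
\]
The empty word gives $I$, and reversing $w$ transposes $\W_w$. The coefficients of $\W_w$ have total absolute value at most $2^{|w|}$.

\begin{lemma}\label{lem:wick}
Let the pairs $(B_i,B_i')$ be independent, where $B_i$ and $B_i'$ are $\theta_i$-correlated GOE matrices. For words $w,w'$ of length at most $101\ell$,
\begin{equation}\label{eq:wick}
\tr\bigl(\W_w(B)^{\mathsf T}\W_{w'}(B')\bigr)=\one_{w=w'}\prod_j\theta_{w_j}+O_\prec(1/n).
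\end{equation}
\end{lemma}

\begin{proof}
Let $G_i$ range over all the matrices, and let $\Sigma$ be their correlation matrix. Consider a monomial $P$ of length $L=O(\ell)$ in the $G_i$. In standard Gaussian coordinates, the gradient of $\tr P$ has norm at most $CL\max_i\|G_i\|_\op^{L-1}/n$. By \eqref{eq:pisier}, $\|\tr P-\E\tr P\|_{L^p}\le C^L\sqrt p/n$ for $pL\le n$. Gaussian integration by parts gives
\[
\E\tr(G_iP)=\sum_{P=P_1G_jP_2}\Sigma_{ij}\,\E\Bigl[\tr P_1\tr P_2+\frac1n\tr(P_1^{\mathsf T}P_2)\Bigr].
\]
Up to an error $C^L/n$, this is the recursion that defines the moments of a semicircular family with covariance $\Sigma$. Let $\varepsilon_L$ be the largest difference between $\E\tr P$ and the corresponding semicircular moment, over monomials of length $L$. All moments of length $j$ are at most $C^j$, so $\varepsilon_L\le\sum_{j\le L-2}C^{L-j}\varepsilon_j+C^L/n$. By induction $\varepsilon_L\le C_1^L/n$ for a larger constant $C_1$.

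It remains to evaluate \eqref{eq:wick} for semicircular variables. Realize them on the full Fock space \cite{NS06}, using orthonormal families $(e_i)$ and $(e_i')$ with $\ip{e_i,e_j'}=\theta_i\one_{i=j}$. The recursion $\U_{j+1}=x\U_j-\U_{j-1}$ shows that $\W_w$ maps the vacuum to $e_{w_1}\otimes e_{w_2}\otimes\cdots$. Taking the inner product of two such vectors gives the main term.
\end{proof}

\subsection{The invariants and their gradients}

Let $m$ be the least odd integer with $r^m\ge4mq$, so that $m=(100+o(1))\ell/\log_2r$. The dihedral group of order $2m$ acts on words of length $m$ by rotation and reversal. Each non-identity element fixes at most $r^{(m+1)/2}$ words, so for large $n$ there are at least $q$ orbits of size $2m$. From each of the first $q$ such orbits, choose a word whose first and last letters differ. This takes polynomial time. If $w$ is the $a$-th word, define
\[
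Z_a(B)=m^{-1/2}\Tr\W_w(B).
\]
This is an odd, orthogonally invariant polynomial.

By the generating function, the derivative of $\U_j(B)$ in a direction $\Xi$ is $\sum_{s+t=j-1}\U_s(B)\,\Xi\,\U_t(B)$. Write $w^{(j)}=w_{j+1}\cdots w_mw_1\cdots w_{j-1}$. By cyclicity of the trace, the derivative of $Z_a$ in a direction $(\Xi_i)$ is $\sum_i\Tr(\Xi_iN_{a,i})$, where
\[
N_{a,i}(B)=\frac1{2\sqrt m}\sum_{j:\,w_j=i}\bigl(\W_{w^{(j)}}(B)+\W_{w^{(j)}}(B)^{\mathsf T}\bigr).
\]
Our words have pairwise distinct rotations and reversals. So, in the setting of Lemma~\ref{lem:wick},
\begin{equation}\label{eq:gram}
2\tr\bigl(N_{a,i}(B)N_{b,i}(B')\bigr)=\frac{\one_{a=b}}m\sum_{j:\,w_j=i}\ \prod_{j'\ne j}\theta_{w_{j'}}+O_\prec(1/n).
\end{equation}
If all the matrices $B_i$ and $\Xi_i$ have operator norm at most $C$, then expanding each monomial gives
\begin{equation}\label{eq:taylor}
\Bigl|Z_a(B+\Xi)-Z_a(B)-\sum_i\Tr\bigl(\Xi_iN_{a,i}(B)\bigr)\Bigr|\le C_1^m\max_i\|\Xi_i\|_F^2.
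\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
Let $V_a=\nabla Z_a=\frac2n(N_{a,i})_{i\le r}$. Summing \eqref{eq:gram} over $i$ gives \ref{P1} with $k_a=m-1$.

For a unit vector $s$, the function $\sum_as_aZ_a$ is odd and so has mean zero. The squared norm of its gradient is $\sum_{a,b}s_as_b\ip{V_a,V_b}=1+O_\prec(n^{-1/4})$. Thus \eqref{eq:pisier} gives \ref{P2}. Since $\|\Delta\|\prec1$, we have $\|\Delta_i\|_F\prec n^{-1/2}$, and \eqref{eq:taylor} gives \ref{P3} with $H^*=H$.

Lemma~\ref{lem:adv} applies with $\theta=r^{-5}$. It gives advantage at most $2^{-50\ell^2}$ at degree $\lfloor20\ell^2/\log_2r\rfloor$, which proves \eqref{eq:main}. Finally, $T_0m=(1/10+o(1))\,\ell\log2$, so Lemma~\ref{lem:detect} applies.
\end{proof}

\section{Two matrices inside a tensor}\label{sec:tensors}

We now prove Theorem~\ref{thm:tensors}. For $u\in\Sym^{d-2}(\R^n)$ and a symmetric matrix $B$, let $u\odot B$ be the symmetrization of $u\otimes B$. For $S\in\Sym^d(\R^n)$, define the symmetric matrix $S[u]$ by $\Tr(S[u]B)=\ip{S,u\odot B}$.

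The polar part of the map $u\mapsto u\odot I$ is an equivariant isometry from $\Sym^{d-2}(\R^n)$ onto $\cR_0=\{u\odot I\}$. It is computable in polynomial time, since it only rescales the finitely many harmonic components. An example of order $d-2$ therefore gives one of order $d$: place it in $\cR_0$ and add an independent Gaussian in $\cR_0^\perp$. So we may assume that $d\in\{3,4\}$.

Put $\kappa=\binom d2$. Expanding the symmetrization gives
\begin{equation}\label{eq:odot}
\kappa\ip{u\odot B,u'\odot B'}=\ip{u,u'}\Tr BB'+\mathcal E_{u,u'}(B,B'),
\end{equation}
where
\[
\mathcal E_{u,u'}(B,B')=
\begin{cases}2\ip{Bu',B'u},&d=3,\\
\Tr(uB')\Tr(u'B)+4\Tr(uu'BB'),&d=4.\end{cases}
\]
In both cases the bilinear form $\mathcal E_{u,u'}$ has trace norm at most $Cn\|u\|\|u'\|$, and $\|u\odot I\|^2\ge n\|u\|^2/\kappa$.

\subsection{Seeds and slices}

Let $g\in\Sym^{d-2}(\R^n)$ be the preimage, under the isometry, of the component of $S$ in $\cR_0$. We define two \emph{seeds} $u_1,u_2$, two exponents $e_1,e_2$, and a subspace $\cR(S)$.
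\begin{itemize}
\item For $d=3$, let $u_1=n^{-1/2}g$ and $u_2=\sqrt{3/n}\,S[u_1]u_1$. Put $(e_1,e_2)=(1,3)$ and $\cR(S)=\cR_0+\{x\odot u_1u_1^{\mathsf T}:x\in\R^n\}$.
\item For $d=4$, let $M=\sqrt{2/n}\,g$, which is a GOE matrix under the null, and let $u_i=n^{-1/2}\U_i(M)$. Put $(e_1,e_2)=(1,2)$ and $\cR(S)=\cR_0$.
\end{itemize}
The component of $S$ in $\cR_0$ determines $\cR(S)$, and the component in $\cR(S)$ determines the seeds. Let $\Pi_S$ be the orthogonal projection onto $\cR(S)^\perp$. Under the null, given the component in $\cR(S)$, the tensor $\Pi_SS$ is standard Gaussian on $\cR(S)^\perp$. The two \emph{slices} are
\[
A_i(S)=\sqrt{2\kappa/n}\,(\Pi_SS)[u_i],\qquad i=1,2.
\]
For $d=3$ we use the convention $\Tr u=0$.

\begin{lemma}\label{lem:slices}
Let $S,S'$ be $\theta$-correlated, and let primes denote quantities computed from $S'$.
\begin{enumerate}[label=(\alph*)]
\item We have $\ip{u_i,u_j'}=\theta^{e_i}\one_{i=j}+O_\prec(n^{-1/2})$ and $\Tr u_i\prec n^{-1/2}$.
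\item For all $u$, $B$ and every tensor $S''$,
\[
\|(1-\Pi_{S''})(u\odot B)\|\le C\bigl(\|u\|+|\Tr u|\bigr)\bigl(n^{-1/2}|\Tr B|+\|B\|_\op\bigr).
\]
\item The $L^p$ norm of $\|A_i\|_\op$ is at most $C$ for $p\le\ell^{O(1)}$. Moreover, there are two independent pairs $(\hat A_i,\hat A_i')$ of $\theta^{e_i+1}$-correlated GOE matrices, independent of all the seeds, with
\[
\|A_i-\hat A_i\|_F+\|A_i'-\hat A_i'\|_F\prec n^{1/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $d=4$ this is Lemma~\ref{lem:wick}. For $d=3$, the vectors $u_1,u_1'$ are $\theta$-correlated with law $N(0,I/n)$, which settles the case $i=j=1$.

Now resample the components of $(S,S')$ in $\cR_0$, keeping $u_1$ and $u_1'$ fixed. This adds to $S$ a tensor $x\odot I$ with $\|x\|\prec1$. Since $\|(x\odot I)[u_1]u_1\|\le\|x\|\|u_1\|^2$, it changes $u_2$ by $O_\prec(n^{-1/2})$, and likewise $u_2'$. After resampling, $(u_2,u_2')$ is a centered Gaussian vector given $(u_1,u_1')$, with covariance of operator norm $O_\prec(1/n)$. By \eqref{eq:odot}, the conditional mean of $\ip{u_2,u_2'}$ is $\theta\ip{u_1,u_1'}^2(1+2/n)$. The remaining cases follow.

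(b) By \eqref{eq:odot}, $\kappa\ip{u\odot B,x\odot I}=\ip{x,\Lambda}$, where
\[
\Lambda=(\Tr B)u+2Bu\quad(d=3),\qquad\Lambda=(\Tr B)u+(\Tr u)B+2(uB+Bu)\quad(d=4).
\]
So the projection of $u\odot B$ onto $\cR_0$ has norm at most $Cn^{-1/2}\|\Lambda\|$, which proves the claim for $d=4$. For $d=3$ and a unit vector $z$, we also have
\[
|\ip{u\odot B,x\odot zz^{\mathsf T}}|\le\|u\|\|B\|_\op\|x\|,\qquad\|x\odot zz^{\mathsf T}\|\ge\|x\|/\sqrt3.
\]
These bound the projection onto the second summand of $\cR(S'')$. With $B=I$, they show that the cosine of the angle between the two summands is at most $3/\sqrt n$. The claim follows.

(c) Given the component of $S$ in $\cR(S)$, the slice $A_i$ is a centered Gaussian matrix whose covariance is at most $C\|u_i\|^2$ times that of the GOE. Adding an independent Gaussian matrix to reach equality, and applying Jensen's inequality, proves the bound on the operator norm.

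Let $\Pi^*$ be the projection onto the orthogonal complement of $\cR^*=\cR(S)+\cR(S')$. Given the components of $S$ and $S'$ in $\cR_0$, the tensor $(\Pi_S-\Pi^*)S$ is standard Gaussian on a space of dimension at most $n$. So replacing $\Pi_S$ and $\Pi_{S'}$ by $\Pi^*$ changes the four slices by $O_\prec(1)$ in Frobenius norm.

Make this replacement, and condition on the components of $S$ and $S'$ in $\cR^*$. The slices are now jointly Gaussian and centered, with
\[
\operatorname{Cov}\bigl(\Tr A_iB,\ \Tr A_j'B'\bigr)=\frac{2\theta}n\,\kappa\ip{\Pi^*(u_i\odot B),\,u_j'\odot B'}.
\]
The same formula holds within each copy, with $\theta=1$. By \eqref{eq:odot}, the form $\kappa\ip{\Pi^*(u_i\odot B),u_j'\odot B'}$ differs from $\theta^{e_i}\one_{i=j}\Tr BB'$ by three terms.
\begin{itemize}
\item The error in (a) multiplies $\Tr BB'$ and has trace norm $O_\prec(n^{3/2})$.
\item The form $\mathcal E_{u_i,u_j'}$ has trace norm $O_\prec(n)$.
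\item The contribution of $1-\Pi^*$ has trace norm $O_\prec(n)$. To see this, it suffices to show that $B\mapsto(1-\Pi^*)(u_i\odot B)$ has squared Hilbert--Schmidt norm $O_\prec(n)$. For $d=3$ this holds because $\dim\cR^*\le3n$. For $d=4$, the formula for $\Lambda$ bounds it by $C(\|u_i\|^2+n(\Tr u_i)^2)\prec1$.
\end{itemize}
Let $\Sigma$ be the conditional covariance of the four slices, and let $\Sigma_0$ be the covariance of the GOE family in the statement. We have shown that $\|\Sigma-\Sigma_0\|_1\prec n^{1/2}$. Write the slices as $\Sigma^{1/2}\Gamma$, where $\Gamma$ is standard Gaussian and independent of the conditioning. Define the hatted matrices by $\Sigma_0^{1/2}\Gamma$, and apply \eqref{eq:ps}.
\end{proof}

\subsection{Proof of the tensor theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tensors}]
Take the words of Section~\ref{sec:matrices} with $r=2$. Let $Z_a(S)$ be the invariant of that section evaluated at the slices $A(S)=(A_1,A_2)$. It is orthogonally invariant and computable in polynomial time. Its gradient in the directions of $\cR(S)^\perp$ is
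\[
V_a(S)=\Pi_S\widetilde V_a(S),\qquad\widetilde V_a(S)=\sqrt{2\kappa/n}\,\sum_{i=1}^2u_i\odot N_{a,i}(A).
\]
By Lemma~\ref{lem:slices}(c), replacing the slices by their hatted versions changes the normalized trace of any word of length $O(\ell)$ by $O_\prec(n^{-1/4})$. So \eqref{eq:wick} and \eqref{eq:gram} hold for the slices, with $\theta_i=\theta^{e_i+1}$ and error $O_\prec(n^{-1/4})$.

\emph{Property \ref{P1}.} Taking one word empty in \eqref{eq:wick} gives $\tr N_{a,i}\prec n^{-1/4}$, and we also have $\|N_{a,i}\|_\op\prec1$. By parts (a) and (b) of Lemma~\ref{lem:slices},
\begin{equation}\label{eq:leak}
\sup_{S''}\|(1-\Pi_{S''})\widetilde V_a(S)\|\prec n^{-1/4}.
\end{equation}
It therefore suffices to prove \ref{P1} for $\widetilde V$. By \eqref{eq:odot},
\[
\ip{\widetilde V_a,\widetilde V_b'}=2\sum_{i,j}\ip{u_i,u_j'}\tr(N_{a,i}N_{b,j}')+\frac2n\sum_{i,j}\mathcal E_{u_i,u_j'}(N_{a,i},N_{b,j}').
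\]
The first sum is $\theta^{k_a}\one_{a=b}+O_\prec(n^{-1/4})$, where $k_a=\sum_j(e_{w_j}+1)-1\in[m-1,4m]$. The second is $O_\prec(1/n)$, apart from the terms $2\tr(\U_i(M)N_{b,j}')\tr(\U_j(M')N_{a,i})$ that occur when $d=4$. Each of these two traces is $O_\prec(n^{-1/4})$, by Lemma~\ref{lem:wick} with $M$ or $M'$ as a third letter independent of the hatted matrices.

\emph{Property \ref{P2}.} Given the component of $S$ in $\cR(S)$, the function $\sum_as_aZ_a$ is an odd polynomial in the standard Gaussian $\Pi_SS$. Its gradient is $\sum_as_aV_a$. Apply \eqref{eq:pisier} conditionally, then average and use \ref{P1}.

\emph{Property \ref{P3}.} The shift $\Delta$ could move the seeds, so we first remove its component in $\cR(H^0)$. Let $H^*=H^0+\Pi_{H^0}\Delta$. Condition on $(Y,G,\xi)$, so that $\Delta$ is fixed and $H^0$ is Gaussian with covariance $\sigma^2I$. Reveal a tensor in three stages: its component in $\cR_0$, then the rest of its component in $\cR$, and then its component in $\cR^\perp$. The subspace used at each stage is determined by the earlier stages.

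For both $H$ and $H^*$, each stage is conditionally Gaussian with covariance $\sigma^2I$. The conditional means differ by the corresponding projection of $\Delta$ in the first two stages, and they agree in the third. By the chain rule, the relative entropy between the two conditional laws is at most
\[
\frac1{2\sigma^2}\sup_{S''}\|(1-\Pi_{S''})\Delta\|^2.
\]
This is $O_\prec(n^{-1/2})$, by \eqref{eq:leak} and $\|v_a(Y)-V_a(Y)\|\prec n^{-1/4}$. Pinsker's inequality now shows that the laws of $H$ and $H^*$ are within $o(1)$ in total variation.

The tensors $H^*$ and $H^0$ have the same seeds. Their slices differ by $\sqrt{2\kappa/n}\,(\Pi_{H^0}\Delta)[u_i]$, which has Frobenius norm $O_\prec(n^{-1/2})$. So \eqref{eq:taylor} gives \ref{P3}.

\emph{Conclusion.} Lemma~\ref{lem:adv} applies with $\theta=2^{-5}$ and proves \eqref{eq:main}. Since
\[
T_0k_a\le4\cdot10^{-4}m=(0.04+o(1))\,\ell<\frac{\ell\log2}6,
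\]
Lemma~\ref{lem:detect} applies as well.
\end{proof}

\section*{Use of AI tools}
This paper was written by an AI model. Its proofs have not been checked by a human referee or a proof assistant.

\begin{thebibliography}{HKK+26}
\bibitem[ABC11]{ABC11} D.~Augot, M.~Barbier and A.~Couvreur. List-decoding of binary Goppa codes up to the binary Johnson bound. In \emph{IEEE Information Theory Workshop}, 2011.
\bibitem[BHJK25]{BHJK25} R.-D.~Buhai, J.-T.~Hsieh, A.~Jain and P.~K.~Kothari. The quasi-polynomial low-degree conjecture is false. In \emph{FOCS}, 2025.
\bibitem[BLRS26]{BLRS26} J.~B{\l}asiok, P.~Lou, A.~Rosen and M.~Sudan. Expanders meet Reed--Muller: easy instances of noisy $k$-XOR. arXiv:2604.04188, 2026.
\bibitem[CL26]{CL26} X.~Chen and S.~Li. Low-degree hardness rules out eigenvalue tests but not eigenvector tests. arXiv:2611.34728, 2026.
\bibitem[GS99]{GS99} V.~Guruswami and M.~Sudan. Improved decoding of Reed--Solomon and algebraic-geometry codes. \emph{IEEE Trans. Inform. Theory} 45, 1999.
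\bibitem[HKK+26]{HKK26} J.-T.~Hsieh, D.~M.~Kane, P.~K.~Kothari, J.~Li, S.~Mohanty and S.~Tiegel. Rigorous implications of the low-degree heuristic. arXiv:2601.05850, 2026.
\bibitem[Hop18]{Hop18} S.~B.~Hopkins. \emph{Statistical Inference and the Sum of Squares Method}. PhD thesis, Cornell University, 2018.
\bibitem[HW21]{HW21} J.~Holmgren and A.~S.~Wein. Counterexamples to the low-degree conjecture. In \emph{ITCS}, 2021.
\bibitem[JV26]{JV26} H.~Jia and A.~Vijayaraghavan. Low-degree method fails to predict robust subspace recovery. arXiv:2603.02594, 2026.
\bibitem[KK14]{KK14} A.~Klivans and P.~Kothari. Embedding hard learning problems into Gaussian space. In \emph{APPROX/RANDOM}, 2014.
\bibitem[KMS07]{KMS07} T.~Kusalik, J.~A.~Mingo and R.~Speicher. Orthogonal polynomials and fluctuations of random matrices. \emph{J. Reine Angew. Math.} 604, 2007.
\bibitem[KMW24]{KMW24} D.~Kunisky, C.~Moore and A.~S.~Wein. Tensor cumulants for statistical inference on invariant distributions. In \emph{FOCS}, 2024.
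\bibitem[KV03]{KV03} R.~Koetter and A.~Vardy. Algebraic soft-decision decoding of Reed--Solomon codes. \emph{IEEE Trans. Inform. Theory} 49, 2003.
\bibitem[KWB22]{KWB22} D.~Kunisky, A.~S.~Wein and A.~S.~Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. In \emph{Mathematical Analysis, its Applications and Computation}, Springer, 2022.
\bibitem[Mao26]{Mao26} S.~Mao. The polynomial-time low-degree conjecture is false. arXiv:2607.20318, 2026.
\bibitem[MS77]{MS77} F.~J.~MacWilliams and N.~J.~A.~Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
\bibitem[NS06]{NS06} A.~Nica and R.~Speicher. \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.
\bibitem[Pis86]{Pis86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
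\bibitem[PS70]{PS70} R.~T.~Powers and E.~St{\o}rmer. Free states of the canonical anticommutation relations. \emph{Comm. Math. Phys.} 16, 1970.
\bibitem[War92]{War92} H.~N.~Ward. A bound for divisible codes. \emph{IEEE Trans. Inform. Theory} 38, 1992.
\end{thebibliography}
\end{document}
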